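\documentclass[11pt]{amsart}

\usepackage{amsfonts, amsmath, amssymb}

\newcommand{\CT}{\mathcal{T}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem \ref{thm:main}}

\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Torus decomposition of multiply twisted knots]{A short proof of the
torus decomposition theorem for multiply twisted knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Purcell showed that if a knot has a twist reduced diagram with at least six
half--twists in each generalized twist region, then its JSJ decomposition
corresponds to that of a sublink of its augmentation. We give a short proof.
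The twisting disks meet every JSJ torus of the augmented link, and their being
vertical or horizontal determines all the Seifert fibered pieces at once. The
hyperbolic pieces are handled by the 6--Theorem, and we include a brief proof
of the slope estimate it requires. We also show that, although the tori are
nested, the solid tori they bound need not form a chain.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A canonical family of tori, the JSJ family, splits the complement of a knot
into hyperbolic and Seifert fibered pieces \cite{js, joh, thurston}. These tori
are usually hard to locate from a diagram. One approach, going back to Adams
\cite{adams}, is to encircle the twisted parts of the diagram by unknots. The
resulting link has a symmetric complement, from which the knot is recovered by
Dehn filling. Purcell extended this construction to regions in which any number
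of strands twist together \cite{p:slopes}. She proved that six half--twists per
region suffice for hyperbolicity to pass from the link to the knot
\cite{p:hyp}, and for the whole JSJ decomposition to pass from a sublink to the
knot \cite{p:tor}.

This paper gives a short proof of the last result. We first fix the terminology.

\subsection{Generalized augmented links}

A \emph{generalized twist region} of a diagram is a maximal stretch along which
two or more parallel strands, lying on a ribbon, twist about each other. Each
flip of the ribbon is a \emph{half--twist}. A \emph{maximal twist region
selection} is a partition of the crossings into such regions.

Fix a selection, with at least one region, for a diagram of a knot
$K\subset S^3$. Let the $i$-th region have $m_i$ strands and $c_i$
half--twists. Encircle it by a \emph{crossing circle} $C_i$, bounding a
\emph{twisting disk} $D_i$ perpendicular to the projection sphere. The $D_i$
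are disjoint. Removing all full twists turns $K$ into a knot $J$. The link
$L=J\cup\bigcup C_i$ is the \emph{augmentation}.

The exterior $X$ of $L$ is also the exterior of $K\cup\bigcup C_i$. On the
torus $\partial_iX=\partial\CN(C_i)$, let $\lambda_i$ be the slope of $D_i$,
let $\mu_i$ be the meridian of $C_i$ as a component of $L$, and let $s_i$ be
its meridian as a component of $K\cup\bigcup C_i$. Both $\mu_i$ and $s_i$ meet
$\lambda_i$ once. Filling $\mu_i$ deletes $C_i$ from $L$, and filling all the
$s_i$ gives the exterior of $K$.

\begin{define}[{\cite[Definition 1.1]{p:tor}}]
The link $L$ is \emph{reduced}, and the diagram with its selection is
\emph{twist reduced}, if the following hold.
\begin{enumerate}
\item[(R1)] For each $i$, every embedded disk bounded by $C_i$ and disjoint
from the other crossing circles meets $J$ in at least $m_i\geq2$ points.
\item[(R2)] No embedded annulus in $X$ joins $\lambda_i$ to $\lambda_j$ with
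$i\neq j$.
\end{enumerate}
\end{define}

The third condition in \cite{p:tor} is vacuous in $S^3$. We assume throughout
that $L$ is reduced.

\subsection{Results}

The following is the main theorem of \cite{p:tor}, numbered 6.4 there. We do
not need the hypothesis that $K$ is toroidal.

\begin{maintheorem}
Let $K$ be a knot in $S^3$ with a twist reduced diagram having at least $6$
half--twists in each generalized twist region, and let $L$ be the augmentation.
There are a sublink $\hat L$, obtained by deleting a possibly empty set of
crossing circles, and tori $T_1,\dots,T_k$ in $S^3-L$, such that:
\begin{enumerate}
\item The $T_j$ form the JSJ family of both $S^3-\hat L$ and $S^3-K$.
\item Corresponding pieces are both hyperbolic or both Seifert fibered.
\item In both cases, $T_j$ bounds a solid torus $V_j\subset S^3$ containing the
knot ($J$ or $K$, respectively), and a reflection of $S^3-L$ preserves every
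$T_j$ and every $V_j\cap(S^3-L)$. The tori are nested: $T_j\subset V_i$ whenever
$i<j$. Any other essential torus is also isotopic to an invariant torus bounding
such a solid torus.
\end{enumerate}
\end{maintheorem}

The word ``nested'' needs a comment. In \cite[Proposition 6.2]{p:tor} it is
given the stronger meaning $V_1\supset\dots\supset V_k$. With that meaning the
assertion is false, as Example \ref{ex:sum} shows. We prove that it holds
exactly when the JSJ tree of $K$, rooted at the knot, does not branch.

\subsection{Comments on the proof}

The proof in \cite{p:tor}, the only earlier one we know, works with augmented
links in general $3$--manifolds. It classifies the Seifert fibered ones, using
Smith theory, a series of lemmas on annuli, and the classification of
one--sided surfaces in a solid torus. It then enlarges the JSJ family and
realizes the pieces as reduced augmented links in auxiliary manifolds.

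None of these steps is needed for the theorem above. Instead we intersect each
Seifert fibered piece with the twisting disks, and look at an innermost
component of the intersection (Proposition \ref{prop:seifert}). This identifies
the piece and its fiber slopes, which is all that the filling requires. We do
not recover the results of \cite{p:tor} on other ambient manifolds.

No result of \cite{p:hyp} or \cite{p:tor} is assumed, but several ideas come
from them. The reflection, the choice of $\hat L$, and the use of invariant
tori and the 6--Theorem are Purcell's. So is the use of a vertical or horizontal
twisting disk when the entire complement is Seifert fibered. Section
\ref{sec:hyp} is a shortened form of her cusp estimate
\cite[Theorem 3.4 and Proposition 3.5]{p:hyp}. The cutting and regluing in
Section \ref{sec:reflect} follows Agol and D.~Thurston
\cite[Appendix]{lackenby:vol} and \cite[Lemma 4.1]{p:hyp}. The lens space
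argument in Section \ref{sec:sf} is classical; see
\cite[Proposition 3.2]{budney}.

\section{Reflection}\label{sec:reflect}

Write $F_i=D_i\cap X$ for the punctured twisting disks, and $F=\bigcup F_i$.

\begin{prop}\label{prop:reflect}
The exterior $X$ has an orientation reversing involution $\sigma$, whose fixed
set $P$ is a surface meeting every boundary torus, with these properties.
\begin{enumerate}
\item[(a)] Each $D_i$ can be identified with the unit disk in $\mathbb C$, with
punctures centered on the real axis, so that $\sigma$ acts on $F_i$ by
$z\mapsto\bar z$.
\item[(b)] With $\lambda_i$ suitably oriented, in $H_1(\partial_iX)$ we have
\[
\sigma(\lambda_i)=-\lambda_i,\qquad s_i-\sigma(s_i)=c_i\lambda_i .
\]
\item[(c)] Cutting $X$ along either $F$ or $P$ gives a union of handlebodies.
\end{enumerate}
\end{prop}

\begin{proof}
Model the $i$-th twist region of $K$ as a cylinder $D_i\times[0,1]$ whose side
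lies on $\partial\CN(C_i)$, and which meets the projection sphere $S$ in
$[-1,1]\times[0,1]$. The strands start at real points placed symmetrically about
$0$, and at level $u$ they have rotated through the angle $\pm\pi c_iu$. Replace
them by straight strands to obtain a link $J_0\subset S$, and let $X_0$ be the
exterior of $J_0\cup\bigcup C_i$.

Rotating each level back identifies $X$ with the result of cutting $X_0$ along
each $F_i$ and regluing by $z\mapsto(-1)^{c_i}z$. Reflection in $S$ preserves
$X_0$ and acts on $F_i$ by $z\mapsto\bar z$. This commutes with the regluing, so
it induces an involution $\sigma$ of $X$. It has fixed points on every boundary
torus and satisfies (a).

In this picture $s_i$ lies in $S$ outside the cylinder, and makes $c_i$
half--turns around the side of the cylinder. Its image under $\sigma$ makes
these half--turns in the opposite direction. This gives (b).

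The manifold $X$ cut along $F$ is the exterior of $J_0\cup\bigcup D_i$, or
equivalently of the connected planar graph $J_0\cup\bigcup(D_i\cap S)$. So it is
a handlebody, which $S$ divides into two balls. The real axis divides each $F_i$
into two disks. Regluing the balls along these disks gives $X$ cut along $P$,
proving (c).
\end{proof}

\begin{lemma}\label{lem:meet}
The surface $F$ is incompressible and $X$ is irreducible. Every incompressible
torus in $X$ meets both $F$ and $P$.
\end{lemma}

\begin{proof}
Compressing $F_i$ would produce a disk violating (R1). Since $F$ is
incompressible and cuts $X$ into a handlebody, $X$ is irreducible. The last
claim follows from Proposition \ref{prop:reflect}(c), because a handlebody
contains no incompressible torus.
\end{proof}

\section{Essential tori and augmented links}\label{sec:tori}

We use the following standard facts.
\begin{enumerate}
\item[(F1)] Suppose disjoint tori cut a link exterior into hyperbolic and
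Seifert fibered pieces, none a solid torus or $T^2\times I$. They form the JSJ
family if and only if adjacent Seifert fibered pieces have different fiber
slopes on their common torus. In that case, every essential torus is isotopic to
one of them or to a vertical torus in a Seifert fibered piece
\cite[\S\S1.5--1.7]{afw}.
\item[(F2)] The JSJ family of an irreducible link exterior can be chosen
invariant under a given involution \cite{bs, ms}.
\item[(F3)] A Seifert fibered submanifold of $S^3$ with nonempty boundary has
planar base. Its fibration is unique up to isotopy unless it is a solid torus or
$T^2\times I$ \cite[\S3]{budney}. A connected two--sided incompressible surface
in it, other than a disk or a boundary parallel annulus, is isotopic to a
vertical or a horizontal surface \cite[\S1.2]{hatcher}.
\end{enumerate}

Fix a $\sigma$--invariant JSJ family $\CT$ for $X$. No piece is a solid torus or
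$T^2\times I$. (If $\CT$ is empty, this holds because $\pi_1(X)$ contains the
nonabelian group $\pi_1(F_1)$.) Tori in $S^3$ separate, so each piece has one
\emph{inner} boundary torus, which separates it from $J$. Its other boundary
tori are \emph{outer}. For a torus $T\subset X$, let $V_T$ be the closure of the
component of $S^3-T$ containing $J$.

\begin{lemma}\label{lem:invariant}
The involution $\sigma$ preserves each torus of $\CT$ and each piece.
\end{lemma}

\begin{proof}
A torus $T\in\CT$ meets $P$, so it meets $\sigma(T)$ and hence equals it. Its
sides are not exchanged, since $\sigma$ preserves $\partial\CN(J)$.
\end{proof}

\begin{lemma}\label{lem:solid}
Let $T$ be an incompressible torus in $X$, transverse to $F$, or a component of
$\partial X$. Then $V_T$ is a solid torus. Some curve of $T\cap F$ is essential
in $T$, and all such curves are meridians of $V_T$.
\end{lemma}

\begin{proof}
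This is clear for components of $\partial X$. Otherwise, since $T$ and $F$ are
incompressible and $X$ is irreducible, an isotopy removes the inessential curves
of $T\cap F$ without moving the others. Some curve remains, by Lemma
\ref{lem:meet}. One that is innermost in its twisting disk bounds a subdisk
which meets $J$, and therefore lies in $V_T$. Thus $T\subset S^3$ compresses in
$V_T$, so $V_T$ is a solid torus with this curve as meridian. The other curves
are parallel to it.
\end{proof}

We call the meridian of $V_T$ the \emph{disk slope} on $T$. On $\partial_iX$ it
is $\lambda_i$.

\section{The Seifert fibered case}\label{sec:sf}

\begin{prop}\label{prop:seifert}
Every Seifert fibered piece $Y$ of $X$ is one of the following.
\begin{itemize}
\item A \emph{product piece} $\Sigma\times S^1$, where $\Sigma$ is planar with
at least three boundary circles. The fiber has the disk slope on every boundary
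torus.
\item A \emph{cable piece}, fibered over an annulus with one exceptional fiber.
The fiber meets the disk slope once on the inner torus, and at least twice on
the outer torus.
\end{itemize}
\end{prop}

\begin{proof}
Let $T$ be the inner torus of $Y$. For this proof only, isotope $F$ to meet
$\CT$ minimally. Then each component of $F\cap Y$ is incompressible, and is
neither a disk nor a boundary parallel annulus. By (F3) it is vertical or
horizontal, up to isotopy. By Lemma \ref{lem:solid}, $F$ meets every boundary
torus of $Y$, and does so in the disk slope. A horizontal surface meets every
boundary torus in a slope other than the fiber. So the components are all
vertical or all horizontal.

Suppose they are vertical. Then the fiber has the disk slope on every boundary
torus, and in particular bounds a meridian disk of $V_T$. If there were an
exceptional fiber, we could join it to $T$ by an arc in the base. The preimage
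of this arc, together with the meridian disk, would have a punctured lens space
as a neighborhood in $S^3$. This is impossible, so $Y$ is a product piece.

Suppose they are horizontal. Choose a component $Q$ that is innermost in its
twisting disk, so that the subdisks filling the holes of $Q$ have interiors
disjoint from $Y$. Each of these subdisks meets $J$, and so lies in $V_T$. Hence
every boundary curve of $Q$, except possibly the outermost, lies on $T$. As $Q$
meets every boundary torus, $Y$ has at most one outer torus.

It has at least one. Otherwise $Y$ would be the exterior of the core of $V_T$.
The curves of $\partial Q$ are coherently oriented, since $Q$ is horizontal and
the base is planar, so a nonzero multiple of the meridian would vanish in
$H_1(Y)$. This never happens in a knot exterior.

So $Y$ has exactly one outer torus $T'$, and $Y\cup V_T$ is the solid torus
$V_{T'}$. The fiber is not the meridian of $V_T$, so the fibration extends over
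$V_{T'}$. A fibered solid torus has at most one exceptional fiber, whose order
is the intersection number of a regular fiber with the meridian. Since $Y$ is
not $T^2\times I$, there is an exceptional fiber in $Y$. The core of $V_T$ is
therefore a regular fiber, and $Y$ is a cable piece.
\end{proof}

\begin{lemma}\label{lem:fill}
Let $Y$ be a Seifert fibered piece containing $\partial_iX$.
\begin{enumerate}
\item[(a)] If $Y$ is a product piece, its other boundary tori belong to $\CT$.
Filling $\mu_i$ or $s_i$ just caps off a boundary circle of $\Sigma$.
\item[(b)] If $Y$ is a cable piece, its fibration extends over the filling along
$s_i$, and the new core is a fiber of order $c_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A vertical annulus from $\partial_iX$ to another $\partial_jX$ would violate
(R2). A vertical annulus to $\partial\CN(J)$, capped off by a meridian disk,
would violate (R1). Both filling slopes meet the fiber $\lambda_i$ once.

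(b) By Lemma \ref{lem:invariant} and (F3), $\sigma$ preserves the fiber slope
$f$ on the outer torus $\partial_iX$. By Proposition \ref{prop:reflect}(b), the
only slopes it preserves are $\lambda_i$ and the slope proportional to
$s_i+\sigma(s_i)=2s_i-c_i\lambda_i$. Since $f$ meets $\lambda_i$ at least twice,
$f=\pm(2s_i-c_i\lambda_i)$. This meets $s_i$ exactly $c_i$ times.
\end{proof}

The next lemma is needed only for essential tori outside the JSJ family.

\begin{lemma}\label{lem:vertical}
Every vertical torus in a product piece $Y=\Sigma\times S^1$ is isotopic to a
$\sigma$--invariant torus.
\end{lemma}

\begin{proof}
Take a boundary torus $T$ of $Y$, perturbed equivariantly to be transverse to
$F$. By Lemma \ref{lem:solid}, some curve $\gamma$ of $T\cap F$ has the fiber
slope. It surrounds a puncture of its twisting disk, so it crosses the real
axis. Hence $\sigma(\gamma)$ meets $\gamma$, and so equals $\gamma$ with the
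opposite orientation. Thus $\sigma$ reverses the fiber.

An involution of an orientable irreducible Seifert fibered space with nonempty
boundary preserves some Seifert fibration \cite{tollefson}. By (F3) we may take
this to be the product fibration. The map induced on $\Sigma$ has order at most
two, preserves orientation, and preserves each of at least three boundary
circles. It is the identity, since a nontrivial rotation of a sphere has only
two fixed points. So $\sigma$ preserves every fiber.
\end{proof}

\section{The hyperbolic case}\label{sec:hyp}

The 6--Theorem \cite{agol, lackenby:word} says that filling some cusps of a
finite volume hyperbolic $3$--manifold gives a hyperbolic manifold, provided
that the slopes have length greater than $6$ on disjoint embedded horoball
neighborhoods. See \cite[Theorem 3.1]{fps} for a version with unfilled cusps.

\begin{prop}\label{prop:hyp}
Let $Y$ be a hyperbolic piece of $X$. The cusps of $Y$ at crossing circles have
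disjoint embedded horoball neighborhoods on which $s_i$ has length greater than
$c_i$. Hence if all $c_i\geq6$, filling these slopes gives a hyperbolic
manifold.
\end{prop}

\begin{proof}
Let $\Gamma=\pi_1(Y)$, and let $G$ be the group of all lifts of the identity and
of $\sigma|_Y$ to the universal cover. It contains $\Gamma$ with index two. By
Mostow--Prasad rigidity, each automorphism of $\Gamma$ is conjugation by a
unique isometry, so the action of $\Gamma$ on $\HH^3$ extends to $G$. Call a
plane a \emph{mirror} if some element of $G$ acts as reflection in it. Distinct
mirrors are disjoint, for otherwise the product of their reflections would be a
nontrivial element of $\Gamma$ with a fixed point.

Let $\xi$ be a parabolic point belonging to a cusp $\partial_iX$ of $Y$, and put
it at $\infty$ in the upper half space. Its stabilizer in $\Gamma$ is
$H_1(\partial_iX)$, acting by translations. Since $\sigma$ has a fixed point on
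$\partial_iX$, it has a lift $r$ of order two that normalizes this stabilizer
and acts on it as $\sigma$ does. So $r$ fixes $\xi$, and by Proposition
\ref{prop:reflect}(b) it is reflection in a vertical plane perpendicular to
$\lambda_i$. Let $B_\xi$ be the open horoball at $\xi$ on whose boundary
$\lambda_i$ has length $2$. The elements $\lambda_i^nr$, $n\in\ZZ$, give a
family of parallel mirrors at $\xi$, spaced $1$ apart along $\partial B_\xi$.

We claim that these horoballs are pairwise disjoint. Scale so that $B_\xi$ is
the region above height $1$, and let another one, $B_\eta$, have Euclidean
diameter $\delta$. A mirror at $\eta$ cannot cross the mirrors at $\xi$, so it
is a vertical plane or a hemisphere of diameter at most $1$. Now invert in the
unit sphere about $\eta$. The horoball $B_\eta$ becomes the region above height
$1/\delta$, so its family of mirrors becomes a family of parallel vertical
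planes spaced $1/\delta$ apart. Each of these planes passes through $\eta$ or
lies at Euclidean distance at least $1$ from it. Hence $1/\delta\geq1$, which
proves the claim.

The horoballs therefore project to disjoint embedded cusp neighborhoods. On
these, $s_i$ and $\sigma(s_i)$ have equal length, and $\sigma(s_i)\neq-s_i$. The
triangle inequality gives
\[
2c_i=|c_i\lambda_i|=|s_i-\sigma(s_i)|<2|s_i| .
\]
The inequality is strict, so we may shrink the neighborhoods slightly to make
their closures disjoint.
\end{proof}

\section{Applications to knots}\label{sec:knot}

\begin{theorem}\label{thm:main}
Suppose $L$ is reduced and every $c_i\geq6$. There are a sublink $\hat L$,
obtained by deleting a possibly empty set of crossing circles, and tori
$T_1,\dots,T_k$ in $X$, such that:
\begin{enumerate}
\item The $T_j$ form the JSJ family of both $S^3-\hat L$ and $S^3-K$.
\item Corresponding pieces are both hyperbolic or both Seifert fibered.
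\item In both cases, $T_j$ bounds a solid torus $V_j\subset S^3$ containing the
knot, and $\sigma$ preserves $T_j$ and $V_j\cap X$. Moreover $T_j\subset V_i$
whenever $i<j$. Any other essential torus is also isotopic to an invariant torus
bounding such a solid torus.
\end{enumerate}
\end{theorem}

\begin{proof}
Call a product piece a \emph{collar} if its base is a pair of pants and it
contains some $\partial_iX$. Obtain $\hat L$ by deleting the crossing circle of
each collar. By Lemma \ref{lem:fill}(a), the other two boundary tori of a collar
belong to $\CT$. Discard the outer one for each collar, and let $T_1,\dots,T_k$
be the remaining tori of $\CT$. Two product pieces are never adjacent, since
their fibers would agree. So each neighbor of a collar is a hyperbolic piece or
a cable piece.

Let $M$ be the exterior of either $\hat L$ or $K$. In $M$ each collar has become
$T^2\times I$, and the disk slopes at its two ends are parallel. Absorb it into
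its outer neighbor. The $T_j$ now cut $M$ into pieces that correspond to the
pieces $Y$ of $X$ other than collars. For $\hat L$, the piece is $Y$ itself. For
$K$, it is $Y$ filled along those $s_i$ that lie in $\partial Y$.

If $Y$ is hyperbolic, so is the filled piece, by Proposition \ref{prop:hyp}. If
$Y$ is Seifert fibered, its fibration extends, by Lemma \ref{lem:fill}. The
result is a product whose base has at least three boundary circles, or a cable
piece, or is fibered over a disk with two exceptional fibers. In no case is it a
solid torus or $T^2\times I$.

Suppose the pieces on both sides of $T_j$ are Seifert fibered. If $T_j$ does not
come from a collar, the two fiber slopes are the same as in $X$, so they differ.
If it does, the two neighbors of that collar are cable pieces. One is attached
along its inner torus and the other along its outer torus. By Proposition
\ref{prop:seifert}, one fiber meets the disk slope once and the other at least
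twice, so again they differ. By (F1), the $T_j$ form the JSJ family of $M$. This
proves (1) and (2).

Let $T$ be an essential torus in $M$. By (F1) and the list of pieces above, it
is isotopic to some $T_j$ or to a vertical torus in a product. In the second
case, isotope it off the filling solid torus, if there is one, so that it is
vertical in a product piece of $X$. By Lemmas \ref{lem:invariant} and
\ref{lem:vertical}, we may thus take $T$ to be a $\sigma$--invariant torus in
$X$. Its side containing $\partial\CN(J)$ is then invariant as well. For
$\hat L$, this side lies in the solid torus $V_T$ of Lemma \ref{lem:solid}. For
$K$, the torus $T$ bounds a solid torus in $S^3$ by Alexander's theorem, and this
contains $K$ because $T$ is incompressible in $M$.

Finally, root the JSJ tree at the piece adjacent to the knot, and number the
tori in order of nonincreasing distance from the root. A torus lying outside
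$V_i$ is farther from the root than $T_i$. So $T_j\subset V_i$ whenever $i<j$.
\end{proof}

If the rooted tree does not branch, this numbering gives
$V_1\supset\dots\supset V_k$. If it branches, two of the solid tori have
disjoint complements, so neither contains the other. Branching does occur under
the hypotheses of the theorem.

\begin{example}\label{ex:sum}
Let $b_1,b_2$ be the standard generators of the $3$--strand braid group, and let
$K$ be the closure of $b_1^7b_2^7$. The diagram has two twist regions, each with
$7$ half--twists, and $J$ is the closure of $b_1b_2$, an unknot.

Each $C_i$ has linking number $\pm2$ with $J$, so (R1) holds. Suppose an annulus
joined $\lambda_1$ to $\lambda_2$. A Dehn twist along it, in a suitable
direction, would show that $J$ has the same exterior as the closure of
$b_1^3b_2^{1\pm2}$. That knot has a trefoil summand, so (R2) holds too.

Now $K$ is the connected sum of two $(2,7)$ torus knots. Its two JSJ tori cut
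off disjoint torus knot exteriors, and $V_1$ and $V_2$ are the complements of
these. Neither contains the other.
\end{example}

\end{document}
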